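\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal A}\newcommand{\B}{\mathcal B}\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}\newcommand{\E}{\mathcal E}\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}\newcommand{\M}{\mathcal M}\newcommand{\N}{\mathcal N}
\newcommand{\s}{\mathcal S}\newcommand{\T}{\mathcal T}\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}\newcommand{\X}{\mathcal X}
\newcommand{\Hqe}{\mathrm{Hqe}}\newcommand{\Id}{\mathrm{id}}
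\newcommand{\iso}{\xrightarrow{\sim}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Cone}{Cone}\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cok}{cok}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pretr}{pretr}

\begin{document}

\title{On the embedding theorem for exact and higher exact dg categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen proved that a connective exact dg category embeds into its bounded dg derived category as an extension-closed subcategory. We show that connectivity can be replaced with the vanishing of $H^1$ and $H^2$, and that neither degree can be spared. This is the case $n=1$ of an embedding theorem for $n$-exact dg categories, where the degrees that matter are exactly $1,\ldots,n+1$. We deduce that each weakly idempotent complete connective $n$-exact dg category is $n$-cluster tilting in a unique weakly idempotent complete connective exact dg category. This unifies theorems of Kvamme and Tomonaga. We also show that each additive dg category has a greatest $n$-exact structure if $n\geq 2$. For $n=1$, this holds under weak idempotent completeness but, contrary to statements of Rump and Chen, not in general.
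\end{abstract}

\keywords{Exact dg category, $n$-exact dg category, dg derived category, cluster tilting subcategory, effaceable module, greatest exact structure}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
To an exact dg category $\A$, Chen associates a universal exact morphism $F:\A\to\D^b_{dg}(\A)$ with pretriangulated target. His main theorem (\cite[Theorem 6.1]{Chen23}, \cite[Theorem 3.1]{Chen24}) concerns connective $\A$, that is, it assumes $H^i\A=0$ for all $i>0$. It says that, after $\tau_{\leq0}$-truncation, $F$ identifies $\A$ with an extension-closed subcategory, and that $\Ext^1$ in the derived category classifies the conflations of $\A$. We strengthen this theorem in two directions.
\begin{itemize}
\item[1)] We determine the degrees in which the cohomology has to be assumed to vanish: they are $1$ and $2$.
\item[2)] We allow conflations with $n+2$ terms, for any $n\geq1$. The image of $\A$ is then a (weakly) $n$-cluster tilting subcategory of an extension-closed subcategory.
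\end{itemize}

\subsection{Embeddings of exact categories}
The prototype of Chen's theorem is the Gabriel--Quillen embedding, cf.~\cite[Appendix A]{Keller90}. Its version for exact $\infty$-categories is due to Klemenc \cite{Klemenc} and was refined by Saunier--Winges \cite{SW} and Nielsen--Winges \cite{NW}. Mapping spaces only see the cohomology of a dg category in non-positive degrees, so these results do not address 1). The difficulty in 1) is that classes of positive degree can create new morphisms of low degree in the derived category, cf.~Example~\ref{ex:sharp}.

\subsection{Higher exact categories}
Jasso's $n$-exact categories \cite{Jasso} axiomatise Iyama's $n$-cluster tilting subcategories \cite{Iyama}. Their dg version is due to Mochizuki--Nakaoka \cite{MN}, who proved that an $n$-cluster tilting subcategory of an exact dg category is $n$-exact. To our knowledge, for $n\geq2$ the converse was known in two extreme cases. Kvamme \cite{Kvamme} proved it for weakly idempotent complete categories concentrated in degree $0$. Tomonaga \cite{Tomonaga} proved it for idempotent complete $n$-stable dg categories, where each morphism is an inflation and a deflation; see also the result of \cite{Kvamme} on algebraic $(n+2)$-angulated categories.

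We use the economical list of axioms of Definition~\ref{def:nexact}. For $n=1$, it is equivalent to Chen's. Its relation to \cite{Jasso,MN} is discussed in Remark~\ref{rk:axioms}.

\subsection{Main results}
A module over $H^0(\A)$ is \emph{effaceable} if each of its elements is annihilated by a deflation. We write $\mathbb E(C,A)$ for the set of classes of conflations from $A$ to $C$.

\begin{theorem}[Theorem~\ref{main}, Example~\ref{ex:sharp}]\label{intro:main}
Let $\A$ be an $n$-exact dg category with $H^i\A=0$ for $1\leq i\leq n+1$. The universal exact morphism $F:\A\to\D^b_{dg}(\A)$ has the following properties.
\begin{itemize}
\item[1)] It identifies $\tau_{\leq0}\A$ with a weakly $n$-cluster tilting subcategory of $\tau_{\leq0}\D'$, for an extension-closed dg subcategory $\D'$ of $\D^b_{dg}(\A)$.
\item[2)] We have $\Ext^i(FC,FA)=0$ for $0<i<n$, and $\mathbb E(C,A)\iso\Ext^n(FC,FA)$.
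\item[3)] It reflects conflations.
\end{itemize}
The statement becomes false if any one of the degrees $1,\ldots,n+1$ is left out of the hypothesis.
\end{theorem}

A weakly $1$-cluster tilting subcategory is the whole category. So for $n=1$, we obtain the conclusions of Chen's theorem from $H^1\A=H^2\A=0$. Theorem~\ref{main} also gives a second sufficient condition, which requires no vanishing.

\begin{theorem}[Theorem~\ref{correspondence}]
Up to equivalence, there is a bijection between
\begin{itemize}
\item[(1)] weakly idempotent complete connective $n$-exact dg categories, and
\item[(2)] weakly idempotent complete connective exact dg categories endowed with an $n$-cluster tilting subcategory.
\end{itemize}
It preserves bounded dg derived categories.
\end{theorem}

Our last result concerns greatest structures. Their existence was shown by Crivei \cite{Crivei} for $n=1$ and weakly idempotent complete additive categories, by Klapproth \cite{Klapproth} for all $n$ and idempotent complete additive categories, and by Ogawa \cite{Ogawa} for $n=1$ and idempotent complete dg categories. For $n=1$, existence is asserted without any completeness hypothesis by Rump \cite[Corollary 2]{Rump} and, in the dg setting, by Chen \cite[Section 7]{Chen23}, who also treats the weakly idempotent complete case separately. It turns out that some hypothesis is needed precisely when $n=1$.

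\begin{theorem}[Theorem~\ref{greatest}, Example~\ref{ex:rump}]
An additive dg category $\A$ has a greatest $n$-exact structure if $n\geq2$ or if $H^0(\A)$ is weakly idempotent complete. There is an additive category with two Quillen exact structures which are not contained in a common one.
\end{theorem}

The construction of $F$ is Chen's. Resolving effaceable modules by defects is an idea we take from \cite{NW}. The subcategory $\U$ of Section~\ref{sec:lemmas} is modelled on the fundamental domain of Amiot and Guo \cite{Amiot,Guo}, which is also used in \cite{Tomonaga}. Our ambient exact category is the analogue of a heart in the sense of \cite{SW}.

\section{Higher exact dg categories}

\subsection{Notations and terminology}
We fix a commutative ring $k$ and an integer $n\geq1$. Our dg categories are small, $k$-linear and \emph{additive}, in the sense that $Z^0$ is an additive category. Up to quasi-equivalence, this just means that $H^0$ is additive. We write $\Hqe$ for the homotopy category of dg categories, $\D(\A)$ for the derived category of right dg $\A$-modules, and $\tr(\A)=H^0(\pretr(\A))\subseteq\D(\A)$. Objects are identified with the modules they represent. An additive category is \emph{weakly idempotent complete} if its split epimorphisms have kernels; we apply this term to $\A$ if it applies to $H^0(\A)$.

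In a triangulated category, $\X*\mathcal Y$ is the class of objects $Z$ occurring in a triangle $X\to Z\to Y\to\Sigma X$ with $X\in\X$ and $Y\in\mathcal Y$. We put $\fib(f)=\Sigma^{-1}\Cone(f)$. For composable $f$ and $g$, the octahedral axiom yields a triangle
\begin{equation}\label{oct}
\fib(f)\to\fib(gf)\to\fib(g)\to\Sigma\fib(f),
\end{equation}
whose first morphism commutes with the morphisms to the source of $f$.

For a dg category $\A$, we always put
\[
\A_0=\tau_{\leq0}\A,\qquad \C=H^0(\A),\qquad \T=\tr(\A_0).
\]
The category $\D(\A_0)$ has its canonical t-structure, with heart $\Mod\C$. We denote by $\D^{\geq m}\subseteq\D(\A_0)$ the subcategory of the objects without cohomology in degrees $<m$.

Each object of $\T$ is given by a bounded twisted complex $P$ over $\A_0$, with terms $P^i$ and differentials $P^i\to P^j$ of degree $1+i-j$ for $i<j$. A morphism of degree $m$ has components $P^i\to P'^j$ of degree $m+i-j$. For $m=0$, those with $i>j$ vanish, so closed morphisms of degree $0$ respect the stupid truncations $\sigma$. Up to isomorphism, the twisted complexes with terms in degrees $a,\ldots,b$ form the subcategory
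\[
\T^{[a,b]}=\Sigma^{-b}\C*\Sigma^{-b+1}\C*\cdots*\Sigma^{-a}\C .
\]
We take it to be zero if $a>b$. For $P$ with terms in these degrees and last differential $g:P^{b-1}\to P^b$, we have $H^b(P)=\cok\C(-,g)$.

\subsection{The axioms}
An \emph{$n$-sequence} in $\A$ is a twisted complex $X$ over $\A_0$ with terms
\[
X^0\xrightarrow{i_X}X^1\to\cdots\to X^n\xrightarrow{p_X}X^{n+1}.
\]
We view $i_X$ and $p_X$ as morphisms of $\C$. The \emph{totalization} of $X$ is $N_X=\Sigma^{n+1}X\in\T^{[-n-1,0]}$. With $W_X=\Sigma^n\sigma_{\leq n}X$ and $U_X=\Sigma^n\sigma_{[1,n]}X$, we have triangles
\begin{equation}\label{triangles}
\begin{gathered}
W_X\xrightarrow{s_X}X^{n+1}\xrightarrow{\pi_X}N_X\to\Sigma W_X,\\
\Sigma^{n-1}X^0\xrightarrow{u_X}U_X\to W_X\xrightarrow{t_X}\Sigma^nX^0 .
\end{gathered}
\end{equation}
To give $X$ amounts to giving a twisted complex $U$ in degrees $1-n,\ldots,0$ and closed morphisms $u:\Sigma^{n-1}X^0\to U$ and $s:\Cone(u)\to X^{n+1}$ of degree $0$.

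A \emph{morphism} $f:X\to Y$ of $n$-sequences is a closed morphism of degree $0$. It induces morphisms between the triangles \eqref{triangles}. Its \emph{ends} are the morphisms $f^0:X^0\to Y^0$ and $f^{n+1}:X^{n+1}\to Y^{n+1}$ of $\C$. It is an \emph{equivalence} if its ends and the induced morphism $U_X\to U_Y$ of $\T$ are invertible. Here one may replace $U_X\to U_Y$ with $N_X\to N_Y$.

Following \cite{MN}, we call $X$ \emph{$n$-exact} if, for all $B\in\C$,
\[
\Hom_\T(B,\Sigma^iN_X)=0\ \ (i<0)\qquad\text{and}\qquad\Hom_\T(N_X,\Sigma^iB)=0\ \ (i\leq n).
\]
Then $N_X$ is the $\C$-module $\cok\C(-,p_X)$.

\begin{definition}\label{def:nexact}
An \emph{$n$-exact structure} on $\A$ is a class $\s$ of $n$-exact sequences, the \emph{conflations}, which contains the source of an equivalence if and only if it contains the target, and which satisfies the following axioms. The morphisms $i_X$ and $p_X$ with $X\in\s$ are called \emph{inflations} and \emph{deflations}.
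\begin{itemize}
\item[Ex0] The zero sequence is a conflation.
\item[Ex1] The class of deflations is closed under composition.
\item[Ex2] For $X\in\s$ and $c:C\to X^{n+1}$ in $\C$, there is a morphism $Y\to X$ with $Y\in\s$ and with ends $(\Id,c)$.
\item[Ex2$^{op}$] For $X\in\s$ and $a:X^0\to A$ in $\C$, there is a morphism $X\to Y$ with $Y\in\s$ and with ends $(a,\Id)$.
\end{itemize}
Then $(\A,\s)$ is an \emph{$n$-exact dg category}, and the modules $N_X$, $X\in\s$, are its \emph{defects}. We denote by $\mathbb E(C,A)$ the set of conflations with $X^0=A$ and $X^{n+1}=C$, modulo the equivalence relation generated by the morphisms with ends $(\Id,\Id)$.
\end{definition}

\begin{remark}\label{rk:axioms}
Axiom Ex2 does not ask that $Y\to X$ be a homotopy pullback, and inflations are not required to compose. Both properties follow from the axioms, by Corollary~\ref{connective} and Proposition~\ref{structure}. Hence a $1$-exact structure is an exact structure in the sense of Chen. The converse holds because a homotopy pullback or pushout of a conflation extends to a morphism of conflations, cf.~\cite[Section 4]{Chen23}. Likewise, Jasso's $n$-exact categories satisfy our axioms by \cite[Proposition 4.8]{Jasso}. For general $n$, Definition~\ref{def:nexact} is our formulation of the notion introduced in \cite[Definition 4.1]{MN}. We do not compare the two lists clause by clause (but see Remark~\ref{rk:special}). All our statements refer to Definition~\ref{def:nexact}, and no proof depends on \cite{MN}.
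\end{remark}

\section{Basic diagram lemmas}\label{sec:lemmas}

\subsection{Rigid functors}
A triangle functor $R:\T\to\K$ is \emph{$n$-rigid} if the map
\[
\Hom_\T(C,\Sigma^iA)\to\Hom_\K(RC,\Sigma^iRA)
\]
is bijective for all $A,C\in\C$ and $i\leq n-1$. The target then vanishes for $0<i<n$. In this section, we fix such a functor and identify $\C$ with its image in $\K$. Inside $\K$, we put
\[
\K^{[a,b]}=\Sigma^{-b}\C*\cdots*\Sigma^{-a}\C,\qquad \U=\K^{[1-n,0]},\qquad\V=\K^{[0,n-1]}=\Sigma^{1-n}\U .
\]
Passing to opposite categories preserves this setting and exchanges $\U$ and $\V$.

\begin{lemma}\label{window}
For $P\in\T^{[a,b]}$ and $P'\in\T^{[c,d]}$, the map $\Hom_\T(P,P')\to\Hom_\K(RP,RP')$ is bijective if $b-c\leq n-1$ and injective if $b-c\leq n$. The essential image of $\T^{[a,b]}$ is $\K^{[a,b]}$. In particular, $R$ induces an equivalence $\T^{[1-n,0]}\iso\U$.
\end{lemma}

\begin{proof}
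Put $m=n-1-b+c$. Consider the property that $R$ is bijective on $\Hom(P,\Sigma^iP')$ for $i\leq m$ and injective for $i=m+1$. By the five lemma, it is stable under extensions in $P$ and in $P'$. It holds if $P$ and $P'$ have a single term, since $R$ is $n$-rigid and $\Hom_\T(\C,\Sigma^n\C)=0$. This proves the first claim. In particular, each morphism $RP\to\Sigma^{1-b}C$ with $P\in\T^{[a,b-1]}$ and $C\in\C$ comes from $\T$. The second claim follows by induction on $b-a$.
\end{proof}

\begin{lemma}\label{sorting}
\begin{itemize}
\item[a)] Let $n\geq2$ and $0\leq i_1,\ldots,i_r\leq n-1$. If no entry $n-1$ precedes an entry $0$ in this list, then $\Sigma^{i_1}\C*\cdots*\Sigma^{i_r}\C\subseteq\U$.
\item[b)] Suppose that $n\geq2$ or that $\C$ is weakly idempotent complete. If $K\in\K$ and $B\in\C$ satisfy $K\oplus B\in\U$, then $K\in\U$. The same holds for $\V$.
\end{itemize}
\end{lemma}

\begin{proof}
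a) For $0\leq i-j\leq n-2$, we have $\Hom_\K(\Sigma^j\C,\Sigma^{i+1}\C)=0$, so $\Sigma^i\C*\Sigma^j\C$ consists of direct sums. We may therefore put the factors in increasing order by exchanging neighbours, and then merge equal factors.

b) For $n=1$, this is weak idempotent completeness. For $n\geq2$, we have $K\in\U*\Sigma\C\subseteq\U$ by a). The case of $\V$ is dual.
\end{proof}

\subsection{Acyclic sequences}
An $n$-sequence $X$ is \emph{$R$-acyclic} if $RN_X=0$. We denote the class of these sequences by $\s_R$. For $X\in\s_R$, put $\delta_X=R(t_X)R(s_X)^{-1}$. It occurs in a triangle
\begin{equation}\label{delta}
\Sigma^{n-1}X^0\to RU_X\to X^{n+1}\xrightarrow{\delta_X}\Sigma^nX^0 .
\end{equation}

\begin{lemma}\label{lifting}
Let $X,Y\in\s_R$ and $B\in\C$.
\begin{itemize}
\item[a)] The sequence $X$ is $n$-exact.
\item[b)] The morphisms $i_X$, $p_X$ and $\delta_X$ induce exact sequences
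\begin{gather*}
\C(B,X^n)\to\C(B,X^{n+1})\to\Hom_\K(B,\Sigma^nX^0),\\
\C(X^1,B)\to\C(X^0,B)\to\Hom_\K(X^{n+1},\Sigma^nB)\to\Hom_\K(X^n,\Sigma^nB).
\end{gather*}
\item[c)] There is a morphism $X\to Y$ with given ends $(a,c)$ if and only if $(\Sigma^na)\delta_X=\delta_Yc$.
\item[d)] A morphism $X\to Y$ with invertible ends is an equivalence.
\end{itemize}
\end{lemma}

\begin{proof}
a) By Lemma~\ref{window}, the functor $R$ is injective on the groups which are required to vanish.

b) The cone of $X^n\to RU_X$ lies in $\K^{[1-n,-1]}$, and the fibre of $RU_X\to\Sigma^{n-1}X^1$ lies in $\K^{[2-n,0]}$. By rigidity, the maps
\[
\C(B,X^n)\to\Hom_\K(B,RU_X),\qquad \C(X^1,B)\to\Hom_\K(RU_X,\Sigma^{n-1}B)
\]
are surjective, and $\Hom_\K(RU_X,\Sigma^nB)\to\Hom_\K(X^n,\Sigma^nB)$ is injective. Now use the long exact sequences of \eqref{delta}.

c) The condition is necessary by the functoriality of \eqref{triangles}. Suppose that it holds. Then $\delta_Ycp_X=0$, so $cp_X$ factors through $p_Y$ by b). Hence $c$ induces a morphism of modules $g:N_X\to N_Y$ with $g\pi_X=\pi_Yc$. This is a morphism of $\T$, so it is represented by some $f:X\to Y$. Since $\pi_Y(f^{n+1}-c)=0$, we have $f^{n+1}-c=p_Yh$ for some $h:X^{n+1}\to Y^n$. We view a representative of $h$ as a morphism $X\to Y$ of degree $-1$. Its differential has ends $(0,\pm p_Yh)$. Correcting $f$ by this boundary, we achieve $f^{n+1}=c$.

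Now $\Sigma^n(f^0-a)\delta_X=0$. By b), we have $f^0-a=h'i_X$ for some $h':X^1\to Y^0$. The corresponding boundary has ends $(\pm h'i_X,0)$, and a second correction achieves $f^0=a$.

d) By b), the module $N_X$ is the image of $\C(-,X^{n+1})\to\Hom_\K(-,\Sigma^nX^0)$, and similarly for $Y$. So $N_X\to N_Y$ is invertible.
\end{proof}

\begin{lemma}\label{realization}
Let $A,B,C\in\C$.
\begin{itemize}
\item[a)] A morphism $\xi:C\to\Sigma^nA$ of $\K$ is of the form $\delta_X$, $X\in\s_R$, if and only if $\fib(\xi)\in\U$.
\item[b)] A morphism $p:B\to C$ is of the form $p_X$, $X\in\s_R$, if and only if its fibre in $\K$ lies in $\U$.
\item[c)] A morphism $i:A\to B$ is of the form $i_X$, $X\in\s_R$, if and only if its cone in $\K$ lies in $\V$.
\end{itemize}
\end{lemma}

\begin{proof}
All lifts below exist by Lemma~\ref{window}.

a) Necessity follows from \eqref{delta}. Conversely, choose a triangle $\Sigma^{n-1}A\to RU\to C\xrightarrow{\xi}\Sigma^nA$, where $U$ has terms in degrees $1-n,\ldots,0$. Lift its first morphism to $u:\Sigma^{n-1}A\to U$. There is an isomorphism $R\Cone(u)\to C$ whose composition with $\xi$ is the projection to $\Sigma^nA$. Lift it to $s:\Cone(u)\to C$. Then $(U,u,s)$ defines the required sequence.

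b) For $X\in\s_R$, the cone of $p_X$ is a stupid truncation of $N_X$ with quotient in $\T^{[-n-1,-2]}$. Since $RN_X=0$, we get $\fib(p_X)\in\U$. Conversely, suppose that $R\Cone(p)\cong RP$, where $P$ has terms in degrees $-n,\ldots,-1$. The isomorphism lifts to $P\to\Cone(p)$, and the cone of this lift is the totalization of the required sequence. Part c) is dual.
\end{proof}

We call $R$ \emph{closed} if $\fib(\xi)\in\U$ for each $\xi:C\to\Sigma^nA$ with $A,C\in\C$. In other words, $\Sigma^{n-1}\C*\C\subseteq\U$.

\begin{proposition}\label{structure}
Suppose that $R$ is closed. Then $\U$ and $\V$ are closed under extensions, and $\s_R$ is an $n$-exact structure whose inflations are closed under composition. If $f$ is a morphism of conflations with $f^0$ invertible, then $\Cone(\sigma_{\geq1}f)$ is a conflation, and dually.
\end{proposition}

\begin{proof}
For $n=1$, the inclusion $\U*\U\subseteq\U$ is the hypothesis. For $n\geq2$, Lemma~\ref{sorting}~a) gives
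\[
\U*\U=\K^{[2-n,0]}*(\Sigma^{n-1}\C*\C)*\K^{[1-n,-1]}\subseteq\K^{[2-n,0]}*\U*\K^{[1-n,-1]}\subseteq\U .
\]
By Lemma~\ref{realization} and \eqref{oct}, deflations and inflations are closed under composition. The class $\s_R$ is stable under equivalences, satisfies Ex0, and consists of $n$-exact sequences by Lemma~\ref{lifting}~a). For Ex2, choose $Y\in\s_R$ with $\delta_Y=\delta_Xc$ and apply Lemma~\ref{lifting}~c). Axiom Ex2$^{op}$ is similar. Finally, if $f^0$ is invertible, then $\Cone(\sigma_{\geq1}f)$ is an $n$-sequence isomorphic in $\T$ to $\Cone(f)$, which $R$ annihilates.
\end{proof}

\begin{proposition}\label{criterion}
Let $\s\subseteq\s_R$ be an $n$-exact structure. Suppose that for each $\xi:C\to\Sigma^nA$ in $\K$, there is an $\s$-deflation $p$ with $\xi p=0$. Then $R$ is closed, we have $\s=\s_R$, and $X\mapsto\delta_X$ induces bijections
\[
\mathbb E(C,A)\iso\Hom_\K(C,\Sigma^nA)
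\]
which turn the operations of {\rm Ex2} and {\rm Ex2}$^{op}$ into composition with $c$ and $\Sigma^na$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lifting}~c), the map is well defined, injective and compatible with the two operations. If $\xi p_X=0$ with $X\in\s$, then $\xi=(\Sigma^na)\delta_X$ for some $a$, by Lemma~\ref{lifting}~b). By Ex2$^{op}$, we get $\xi=\delta_Y$ with $Y\in\s$. So the map is surjective and $R$ is closed. Given $Z\in\s_R$, choose $Y\in\s$ with $\delta_Y=\delta_Z$. By Lemma~\ref{lifting}~c) and d), there is an equivalence $Z\to Y$. Hence $Z\in\s$.
\end{proof}

\section{Embedding theorem for \texorpdfstring{$n$}{n}-exact dg categories}

Let $(\A,\s)$ be an $n$-exact dg category. The inclusion $\iota:\A_0\to\A$ yields the induction functor $\iota^*:\D(\A_0)\to\D(\A)$ and its right adjoint, the restriction $\iota_*$. The object $\iota^*N_X$ is the totalization of $X$ over $\A$. A morphism in $\Hqe$ from $\A$ to a pretriangulated dg category $\mathcal P$ is \emph{exact} if the induced functor $\tr(\A)\to H^0(\mathcal P)$ annihilates $\iota^*N_X$ for each $X\in\s$. This section is devoted to the following theorem. The cluster tilting terminology is explained in Definition~\ref{def:ct}.

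\begin{theorem}\label{main}
There is a universal exact morphism $F:\A\to\D^b_{dg}(\A)$ to a pretriangulated dg category. Put $\D^b(\A)=H^0(\D^b_{dg}(\A))$. Suppose that one of the following conditions holds.
\begin{itemize}
\item[(a)] We have $H^i\A(C,A)=0$ for all $A,C\in\A$ and $1\leq i\leq n+1$.
\item[(b)] The modules $H^i\A(-,A)$, for $A\in\A$ and $1\leq i\leq n$, are effaceable, and so are all cohomology modules of the $\iota^*N_X$, $X\in\s$.
\end{itemize}
Then $F$ has the following properties.
\begin{itemize}
\item[1)] For some extension-closed dg subcategory $\D'$ of $\D^b_{dg}(\A)$, it induces a quasi-equivalence from $\tau_{\leq0}\A$ onto a weakly $n$-cluster tilting subcategory of $\tau_{\leq0}\D'$. This subcategory is $n$-cluster tilting if $\A$ is weakly idempotent complete.
\item[2)] We have $\Hom_{\D^b(\A)}(FC,\Sigma^iFA)=0$ for $0<i<n$, and there is a natural bijection $\mathbb E(C,A)\iso\Hom_{\D^b(\A)}(FC,\Sigma^nFA)$.
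\item[3)] An $n$-sequence is a conflation if and only if its totalization vanishes in $\D^b(\A)$.
\end{itemize}
\end{theorem}

Connective dg categories satisfy both conditions. Condition (b) holds whenever all the $H^i\A(-,A)$, $i>0$, are effaceable. For instance, it holds with arbitrary positive cohomology if each morphism $0\to C$ is a deflation. For $n=1$, it also holds for each full extension-closed dg subcategory of a pretriangulated dg category.

\subsection{Construction of the universal morphism}
We proceed as in \cite[Section 6]{Chen23}. Let $\N'\subseteq\tr(\A)$ be the triangulated subcategory generated by the $\iota^*N_X$, $X\in\s$. Define $\D^b_{dg}(\A)$ as the dg quotient of $\pretr(\A)$ by the objects of $\N'$, so that $\D^b(\A)=\tr(\A)/\N'$. A morphism from $\A$ to a pretriangulated dg category extends uniquely to $\pretr(\A)$, and it is exact if and only if the extension annihilates $\N'$. Thus $F$ is universal by the universal property of the dg quotient \cite{Drinfeld,Tabuada}.

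We will compute morphisms using the following theorem.

\begin{theorem}[Neeman {\cite[Theorem 2.1]{Neeman92}, \cite[Chapter 4]{Neeman01}}]\label{neeman}
Let $\B$ be a dg category, $\N$ a triangulated subcategory of $\tr(\B)$, and $\LL$ the localizing subcategory of $\D(\B)$ generated by $\N$. There are functorial triangles
\[
\Gamma M\to M\to LM\to\Sigma\Gamma M,\qquad \Gamma M\in\LL,\quad LM\in\LL^\perp,
\]
where $\Gamma$ and $L$ are triangle functors commuting with coproducts. Each morphism from an object of $\tr(\B)$ to an object of $\LL$ factors through an object of $\N$. For $P,P'\in\tr(\B)$, we have $\Hom_{\tr(\B)/\N}(P,P')=\Hom_{\D(\B)}(P,LP')$.
\end{theorem}

\subsection{Effaceable modules}
With Section~\ref{sec:greatest} in mind, in this subsection only we allow $\s$ to be the union of a non-empty family of $n$-exact structures $\s_\lambda$. A $\C$-module is then called effaceable if each element is annihilated by a finite composition of deflations. For a single structure, this is the previous notion, by Ex1. The effaceable modules are stable under submodules, quotients, extensions and direct sums. They include the defects, since $cp_Y$ factors through $p_X$ in the situation of Ex2.

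Let $\N\subseteq\T$ be the triangulated subcategory generated by the $N_X$, $X\in\s$, and let $Q:\T\to\K=\T/\N$ be the quotient functor. From now on, $\LL$, $\Gamma$ and $L$ refer to Theorem~\ref{neeman} for $\A_0$ and $\N$.

\begin{proposition}\label{local}
\begin{itemize}
\item[a)] The objects of $\LL$ have effaceable cohomology. For $P\in\T$, the morphism of $\C$-modules $\Hom_\T(-,P)\to\Hom_\K(-,P)$ has effaceable kernel and cokernel. In particular, $\Hom_\K(-,\Sigma^iA)$ is effaceable for $A\in\C$ and $i\geq1$.
\item[b)] We have $\Gamma\D^{\geq m}\subseteq\D^{\geq m}$, and $\Gamma A\in\D^{\geq n+1}$ for $A\in\C$. In particular, $Q$ is $n$-rigid.
\item[c)] If $\s$ is an $n$-exact structure, then $\LL$ contains each object of $\D^{\geq m}$ with effaceable cohomology, and $L\D^{\geq m}\subseteq\D^{\geq m}$.
\end{itemize}
\end{proposition}

\begin{proof}
a) The objects with effaceable cohomology form a localizing subcategory containing the defects. The other claims follow from the triangle $\Gamma P\to P\to LP$.

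b) Let $\X$ be the class of objects $M\in\LL$ with $\Hom(M,\Sigma^iA)=0$ for all $A\in\C$ and $i\leq n$. It contains the defects. It is stable under $\Sigma$, extensions and coproducts, hence under homotopy colimits of sequences.

Let $M$ be a module which is effaceable for one of the $\s_\lambda$. An element annihilated by $p_X$ lies in the image of a morphism $N_X\to M$. Iterating, we find a resolution
\begin{equation}\label{resolution}
\cdots\to K_1\to K_0\to M\to0
\end{equation}
by direct sums of defects of $\s_\lambda$. We restrict the complex $K_\bullet$ along $\A_0\to\C$. This exhibits $M$ as the homotopy colimit of the complexes $K_r\to\cdots\to K_0$. Therefore $M\in\X$.

The modules having a finite filtration whose factors are each effaceable for some $\s_\lambda$ form a Serre subcategory of $\Mod\C$, and we have just seen that it is contained in $\X$. Each $N\in\N$ has bounded cohomology, which lies in this Serre subcategory. Hence $\tau_{\leq0}N\in\X$.

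Now let $M\in\D(\A_0)$ and $C\in\C$. A morphism $C\to\Sigma^i\Gamma M$ factors through some $N\in\N$, and thus through $\tau_{\leq0}N$. Since $\tau_{\leq0}N\in\LL$, we have
\[
\Hom(\tau_{\leq0}N,\Sigma^i\Gamma M)=\Hom(\tau_{\leq0}N,\Sigma^iM).
\]
This group vanishes if $M\in\D^{\geq m}$ and $i<m$. It also vanishes if $M\in\C$ and $i\leq n$, because $\tau_{\leq0}N\in\X$. It follows that $H^iA\to H^iLA$ is bijective for $i\leq n-1$, so that $Q$ is $n$-rigid.

c) We have seen that $\LL$ contains the effaceable modules. The first claim follows since $M$ is the homotopy colimit of the $\tau_{\leq r}M$. Now let $M\in\D^{\geq m}$. By b), we have $LM\in\D^{\geq m-1}$, and $H^{m-1}LM$ is a submodule of the effaceable module $H^m\Gamma M$. So $\tau_{\leq m-1}LM$ lies in $\LL$ and its morphism to $LM\in\LL^\perp$ vanishes. Hence $H^{m-1}LM=0$.
\end{proof}

\subsection{The derived category of the connective cover}
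Let $\s$ be an $n$-exact structure again, so that $\K=\D^b(\A_0)$. We use the notations of Section~\ref{sec:lemmas} for $R=Q$. Propositions~\ref{local} and~\ref{criterion} yield the following.

\begin{corollary}\label{connective}
The functor $Q$ is $n$-rigid and closed, we have $\s=\s_Q$, and $\mathbb E(C,A)\iso\Hom_\K(C,\Sigma^nA)$. \qed
\end{corollary}

In particular, inflations are closed under composition, by Proposition~\ref{structure}. So $\A^{op}$ is $n$-exact as well, and we may argue by duality.

The next lemma adapts the classical effaceability criterion, cf.~\cite[3.1.16]{BBD} and, for exact dg categories, \cite[Theorem 3.2]{Plogmann}. We say that a triangle functor defined on $\K$ is bijective (or injective) \emph{in degree $i$} if it is so on $\Hom_\K(C,\Sigma^iA)$ for all $A,C\in\C$.

\begin{lemma}\label{comparison}
Let $G:\K\to\K'$ be a triangle functor which is bijective in degrees $\leq0$. Suppose that the $\C$-modules $\Hom_{\K'}(G-,\Sigma^iGA)$ are effaceable for $A\in\C$ and $1\leq i\leq m$. Then $G$ is bijective in degrees $\leq m$ and injective in degree $m+1$. If the hypothesis holds for all $m$, then $G$ is fully faithful.
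\end{lemma}

\begin{proof}
Put $T^j=\Hom_\K(-,\Sigma^jA)$ and $T'^j=\Hom_{\K'}(G-,\Sigma^jGA)$. Let $i\geq1$, and suppose that $T^j\to T'^j$ is bijective on $\C$ for all $j<i$. Then the same is true on $\K^{[-l,0]}=\C*\Sigma\K^{[1-l,0]}$, by induction on $l$ and the five lemma. Let $p:B\to C$ be a deflation. Its fibre $K$ lies in $\U$. Comparing the exact sequence
\[
T^{i-1}(B)\to T^{i-1}(K)\to T^i(C)\xrightarrow{T^i(p)}T^i(B)
\]
with its analogue for $T'$, we see that $G$ maps $\ker T^i(p)$ bijectively onto $\ker T'^i(p)$. Now $T^i(C)$ is the union of the $\ker T^i(p)$. So $G$ is injective in degree $i$, and it is surjective in degree $i$ if the $T'^i$ are effaceable. We conclude by induction on $i$. The last claim follows because $\C$ generates $\K$.
\end{proof}

\begin{lemma}\label{obscure}
Let $g:B'\to C$ be a morphism of $\C$ such that $\cok\C(-,g)$ is effaceable. Then this module is a defect. If $n\geq2$ or if $\C$ is weakly idempotent complete, then $\fib(g)\in\U$.
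\end{lemma}

\begin{proof}
The class of $\Id_C$ is annihilated by a deflation $p:B\to C$, which means that $p$ factors through $g$. By \eqref{oct}, the fibre of $[g,p]:B'\oplus B\to C$ lies in $\fib(p)*B'\subseteq\U$. So $[g,p]$ is a deflation, with defect $\cok\C(-,g)$. It is isomorphic to $[g,0]$, whence $\fib(g)\oplus B\in\U$. Now apply Lemma~\ref{sorting}~b).
\end{proof}

Put $\E=\U\cap\V$. For $n=1$, the next lemma is the dg form of the description of the heart in \cite{SW}.

\begin{lemma}\label{heart}
Suppose that $n\geq2$ or that $\C$ is weakly idempotent complete. Then $\K^{[-l,0]}\cap\K^{[0,m]}\subseteq\E$ for all $l,m\geq0$.
\end{lemma}

\begin{proof}
Let $Z$ lie in the intersection, and suppose that $m\geq n$. By Lemma~\ref{window}, we have $Z\cong QP$ for a twisted complex $P$ with terms in degrees $0,\ldots,m$. Let $g$ be its last differential. Since $Z\in\K^{[-l,0]}$ and $m\geq1$, the module $\Hom_\K(-,\Sigma^mZ)$ is effaceable. By Proposition~\ref{local}~a), so is $H^m(P)=\cok\C(-,g)$. By Lemma~\ref{obscure}, we obtain
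\[
Q\sigma_{\geq m-1}P\cong\Sigma^{1-m}\fib(g)\in\Sigma^{1-m}\U=\K^{[m-n,m-1]}.
\]
This subcategory is closed under extensions, so that
\[
Z\in\K^{[m-n,m-1]}*\K^{[m-n,m-2]}*\K^{[0,m-n-1]}\subseteq\K^{[0,m-1]}.
\]
By descending induction, we get $Z\in\V$. Dually, $Z\in\U$.
\end{proof}

\subsection{Cluster tilting subcategories}
Let $\B$ be a connective exact dg category. By Corollary~\ref{connective} for $n=1$, the category $H^0(\B)$ is extension-closed in $\D^b(\B)$, and its conflations correspond to the triangles with terms in $H^0(\B)$. We put $\Ext^i(E,E')=\Hom_{\D^b(\B)}(E,\Sigma^iE')$.

\begin{definition}\label{def:ct}
Let $\M\subseteq\B$ be a full additive dg subcategory, stable under isomorphisms in $H^0(\B)$, with $\Ext^i(\M,\M)=0$ for $0<i<n$.

It is \emph{weakly $n$-cluster tilting} if each $E=E_0$ in $\B$ admits conflations
\begin{equation}\label{Mres}
E_{j+1}\to B_j\to E_j\qquad(0\leq j\leq n-2)
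\end{equation}
with $B_j\in\M$ and $E_{n-1}\in\M$, and if the dual condition holds.

It is \emph{$n$-cluster tilting} if it is functorially finite in $H^0(\B)$, each object admits a deflation from and an inflation to an object of $\M$, and $E\in\M$ whenever $\Ext^i(E,\M)=0$ for $0<i<n$, or $\Ext^i(\M,E)=0$ for $0<i<n$.
\end{definition}

\begin{lemma}\label{ct}
An $n$-cluster tilting subcategory $\M$ is weakly $n$-cluster tilting. The converse holds if $\M$ is weakly idempotent complete.
\end{lemma}

\begin{proof}
This is the usual argument, cf.~\cite{Iyama}. For $n=1$, both notions mean $\M=\B$. Let $n\geq2$.

Suppose that $\M$ is $n$-cluster tilting. The sum of a right approximation and a deflation from $\M$ is both a right approximation and a deflation. Choose the morphisms $B_j\to E_j$ in this way. By induction, $\Ext^i(\M,E_j)=0$ for $1\leq i\leq j\leq n-1$. So $E_{n-1}\in\M$. The other half is dual.

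Conversely, given \eqref{Mres}, we have $\Sigma E_1\in\Sigma\M*\cdots*\Sigma^{n-1}\M$. Hence $\Ext^1(\M,E_1)=0$, and $B_0\to E$ is a right approximation. If $\Ext^i(E,\M)=0$ for $0<i<n$, then also $\Ext^1(E,E_1)=0$, so that $B_0\cong E\oplus E_1$. Thus $E_1$ has the same vanishing property and a shorter resolution. By induction, $E_1\in\M$. Weak idempotent completeness gives $E\in\M$. The rest is dual.
\end{proof}

The subcategory $\E=\U\cap\V$ of $\K$ is extension-closed. Let $\E_{dg}$ be the $\tau_{\leq0}$-truncation of the full dg subcategory of $\D^b_{dg}(\A_0)$ on its objects. The functor $\tr(\E_{dg})\to\K$ is $1$-rigid and closed. By Proposition~\ref{structure}, it makes $\E_{dg}$ into an exact dg category, whose deflations are the morphisms with fibre in $\E$.

\begin{proposition}\label{ambient}
\begin{itemize}
\item[a)] The canonical morphism $\D^b_{dg}(\E_{dg})\to\D^b_{dg}(\A_0)$ is a quasi-equivalence.
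\item[b)] The morphism $\A_0\to\E_{dg}$ is a quasi-equivalence onto a weakly $n$-cluster tilting subcategory.
\item[c)] If $n\geq2$, then $\E$ is weakly idempotent complete.
\end{itemize}
\end{proposition}

\begin{proof}
For $n=1$, we have $\E=\C$ and the claims follow from Corollary~\ref{connective}. Let $n\geq2$. Suppose that $E\in\E$ lies in $\K^{[-l,0]}$, where $1\leq l\leq n-1$. There is a triangle $E_1\to B\to E\to\Sigma E_1$ with $B\in\C$ and $E_1\in\K^{[1-l,0]}$. We also have $E_1\in\Sigma^{-1}\V*\C=\K^{[0,n]}$, so $E_1\in\E$ by Lemma~\ref{heart}. Iterating, we obtain conflations \eqref{Mres} with $B_j$ and $E_{n-1}$ in $\C$. The dual ones exist by duality.

a) Let $x:E'\to\Sigma^iE$ be a morphism of $\K$, where $E,E'\in\E$ and $i\geq1$. Choose a deflation $q:B\to E'$ of $\E_{dg}$ with $B\in\C$. As $E\in\U$, the $\C$-module $\Hom_\K(-,\Sigma^iE)$ is effaceable. So $xqp=0$ for some $\s$-deflation $p$. We have $\fib(p)\in\U\cap\K^{[0,1]}\subseteq\E$, so $qp$ is a deflation of $\E_{dg}$. By Lemma~\ref{comparison}, applied to $\E_{dg}$, the functor $\D^b(\E_{dg})\to\K$ is fully faithful. It is dense since its image contains $\C$.

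b) This follows from a), the above resolutions and the rigidity of $Q$.

c) A split epimorphism of $\E$ has the form $K\oplus E\to E$ with $K\in\K$. Choose a conflation $E\to B\to E'$ with $B\in\C$. Then $K\oplus B\in(K\oplus E)*E'\subseteq\E$. By Lemma~\ref{sorting}~b), we get $K\in\E$.
\end{proof}

\subsection{Cohomology in positive degrees}
The inclusion $\iota$ induces a morphism $\D^b_{dg}(\A_0)\to\D^b_{dg}(\A)$. Let $G:\K\to\D^b(\A)$ be the associated triangle functor.

\begin{proposition}\label{positive}
Under either condition of Theorem~\ref{main}, the functor $G$ is bijective in degrees $\leq n$ and injective in degree $n+1$.
\end{proposition}

\begin{proof}
For $M\in\D(\A_0)$, let $\Psi M$ be the cone of the unit $M\to\iota_*\iota^*M$. Its value at an object $C$ is
\[
(\Psi M)(C)=M\otimes^{\mathbb L}_{\A_0}\bigl(\A(C,-)/\A_0(C,-)\bigr).
\]
So $M\mapsto H^i(\Psi M)(C)$ is a homological functor which commutes with coproducts and with filtered colimits of $\C$-modules. For $A\in\C$, we have $\Psi A=\tau_{\geq1}\A(-,A)$. Under either condition, $\tau_{\leq n}\Psi A$ has effaceable cohomology. By Proposition~\ref{local}~c), we obtain
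\begin{equation}\label{first}
L\Psi A\in\D^{\geq n+1}.
\end{equation}

\smallskip\noindent\emph{Claim 1: under {\rm(b)}, we have $\Psi\LL\subseteq\LL$. Under {\rm(a)}, we have $\Psi(\LL\cap\D^{\geq m})\subseteq\D^{\geq m+1}$.}

Assume (b). For $X\in\s$, the object $\Psi N_X$ is bounded below, hence so is $\iota_*\iota^*N_X$. By Proposition~\ref{local}~c), the latter lies in $\LL$. Therefore $\iota_*\iota^*$ and $\Psi$ preserve $\LL$.

Assume (a). Then $\Psi\C\subseteq\D^{\geq n+2}$. Since a defect $N$ lies in $\T^{[-n-1,0]}$, we get $\Psi N\in\D^{\geq1}$. By \eqref{resolution}, an effaceable module $M$ is a filtered colimit of cokernels of morphisms between finite sums of defects. These cokernels are finitely presented and effaceable, so they are defects by Lemma~\ref{obscure}. Hence $\Psi M\in\D^{\geq1}$. An object of $\LL\cap\D^{\geq m}$ has effaceable cohomology and is the homotopy colimit of its truncations $\tau_{\leq r}$. This proves Claim~1.

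\smallskip
Fix $A\in\C$. We define a sequence $Y_0\to Y_1\to\cdots$ in $\D(\A)$ by
\[
Y_0=\iota^*A,\qquad Z_r=\Gamma\iota_*Y_r,\qquad Y_{r+1}=\Cone(\iota^*Z_r\to Y_r),
\]
where the last morphism is adjoint to $Z_r\to\iota_*Y_r$. Let $Y$ be its homotopy colimit.

\smallskip\noindent\emph{Claim 2: we have $\iota_*Y\in\LL^\perp$ and $H^iY(C)=\Hom_{\D^b(\A)}(C,\Sigma^iA)$. The maps on cohomology induced by $Y_0\to Y$ are those induced by $F$.}

A morphism $\Sigma^iN_X\to\iota_*Y_r$ factors through $Z_r$, so it vanishes in $\iota_*Y_{r+1}$. As the $N_X$ are compact, we get $\iota_*Y\in\LL^\perp$. By adjunction, $Y$ is right orthogonal to the localizing subcategory $\LL'\subseteq\D(\A)$ generated by $\N'$. Since $\iota^*\LL\subseteq\LL'$, the cones of all the $Y_r\to Y_{r+1}$ lie in $\LL'$, and hence so does the cone of $Y_0\to Y$. Claim~2 now follows from Theorem~\ref{neeman}.

\smallskip\noindent\emph{Claim 3: we have $L\Psi Z_r\in\D^{\geq n+2}$ for all $r$.}

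Under (b), this object vanishes by Claim~1. Assume (a). The octahedral axiom for $Z_r\to\iota_*\iota^*Z_r\to\iota_*Y_r$ gives a triangle
\[
\Psi Z_r\to L\iota_*Y_r\to\iota_*Y_{r+1}\to\Sigma\Psi Z_r .
\]
Applying $\Gamma$, we find $Z_{r+1}\cong\Sigma\Gamma\Psi Z_r$. The object $Z_0$ lies in $\Gamma A*\Gamma\Psi A$, hence in $\D^{\geq n+1}$ by Proposition~\ref{local}~b). If $Z_r\in\D^{\geq n+1}$, then $\Psi Z_r\in\D^{\geq n+2}$ by Claim~1. By Proposition~\ref{local}, it follows that $L\Psi Z_r\in\D^{\geq n+2}$ and $Z_{r+1}\in\D^{\geq n+1}$. This proves Claim~3 by induction.

\smallskip
Finally, consider the sequence
\[
LA\to L\iota_*Y_0\to L\iota_*Y_1\to\cdots .
\]
Its homotopy colimit is $L\iota_*Y=\iota_*Y$. The cones of its morphisms are $L\Psi A$ and the objects $\Sigma L\iota_*\iota^*Z_r\cong\Sigma L\Psi Z_r$. They lie in $\D^{\geq n+1}$, by \eqref{first} and Claim~3. So $H^iLA\to H^iY$ is bijective for $i\leq n$. For $i\leq0$, the map $H^iA\to H^iLA$ is bijective too, so $GQ$, and hence $G$, is bijective in degree $i$. For $1\leq i\leq n$, the module $H^iY\cong H^iLA$ is effaceable. We conclude by Lemma~\ref{comparison}.
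\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{local} and~\ref{positive}, the functor $GQ$ is $n$-rigid and satisfies the hypothesis of Proposition~\ref{criterion}. This proves 2) and 3).

Let $E,E'\in\E$. Then $E\in\U$ is an iterated extension of objects $\Sigma^aC$, and $E'\in\V$ is an iterated extension of objects $\Sigma^{-b}A$, where $a,b\geq0$ and $A,C\in\C$. By Proposition~\ref{positive} and the five lemma, $G$ is bijective on $\Hom_\K(E,\Sigma^iE')$ for $i\leq n$, and in particular for $i\leq1$. So the full dg subcategory $\D'$ on the essential image of $\E$ is extension-closed, and $\E_{dg}\to\tau_{\leq0}\D'$ is a quasi-equivalence. It identifies the two exact structures, by Proposition~\ref{criterion} applied to the $1$-rigid functor $\tr(\E_{dg})\to\D^b(\A)$. Now 1) follows from Proposition~\ref{ambient} and Lemma~\ref{ct}.
\end{proof}

\subsection{Optimality}
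No degree can be left out of condition (a).

\begin{example}\label{ex:sharp}
Let $k$ be a field and $1\leq j\leq n+1$. Consider the graded quiver
\[
T\xrightarrow{u}X^0\to X^1\to\cdots\to X^{n+1}\xrightarrow{v}T',
\]
where $u$ and $v$ have degree $j$ and the other arrows have degree $0$. Let $\A$ be the additive closure of its path category modulo all paths of length two, with zero differential. Its cohomology is concentrated in degrees $0$ and $j$, and $\A_0$ is obtained by deleting $u$ and $v$.

Let $N$ be the totalization of the $n$-sequence $X$ formed by the middle arrows. The complexes $\RHom(X^i,N)$ are acyclic except for $i=n+1$, where we get $k$ in degree $0$. The complexes $\RHom(N,X^i)$ are acyclic except for $i=0$, where we get $k$ in degree $n+1$. In particular, $\RHom(N,N)=k$, over $\A_0$ as well as over $\A$. In either case, the morphisms from $P$ to the shifts of $P'$ in the quotient by $N$ are therefore computed by the cone of
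\begin{equation}\label{exceptional}
\RHom(N,P')\otimes\RHom(P,N)\to\RHom(P,P').
\end{equation}

Let $R$ be the quotient functor of $\T$ by $N$. By \eqref{exceptional}, the only new morphisms between shifts of indecomposable objects of $\C$ are the multiples of $\delta_X:X^{n+1}\to\Sigma^nX^0$. So $R$ is $n$-rigid. Each $\xi:C\to\Sigma^nA$ is isomorphic to a direct sum of copies of $\delta_X$ and a zero morphism, so $R$ is closed. We endow $\A$ with the $n$-exact structure $\s_R$. Its defects are the finite sums of copies of $N$, and $\mathbb E(T,T')$ has a single element.

Over $\A$, the complex $\RHom(T,N)$ is $k$ in degree $j-n-1$, the complex $\RHom(N,T')$ is $k$ in degree $j$, and $\RHom(T,T')=0$. By \eqref{exceptional}, we get
\[
\Hom_{\D^b(\A)}(FT,\Sigma^{2j-n-2}FT')=k .
\]
Since $2j-n-2\leq n$, properties 1) and 2) of Theorem~\ref{main} cannot both hold. For $n=1$ and $j=2$, we have an exact dg category with $H^1\A=0$, $\mathbb E(T,T')=0$ and $\Ext^1(FT,FT')\neq0$. The case $j=n+1$ also shows that the second half of condition (b) is needed.
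\end{example}

\section{Uniqueness of the ambient exact dg category}

We call two connective $n$-exact dg categories \emph{equivalent} if they are linked by an isomorphism in $\Hqe$ which matches their defects up to isomorphism. By Corollary~\ref{connective}, the defects determine the conflations.

\begin{theorem}\label{correspondence}
The assignment $\A\mapsto(\E_{dg},\A)$ is a bijection between the equivalence classes of
\begin{itemize}
\item[(1)] weakly idempotent complete connective $n$-exact dg categories, and
\item[(2)] pairs $(\B,\M)$, where $\B$ is a weakly idempotent complete connective exact dg category and $\M\subseteq\B$ is $n$-cluster tilting.
\end{itemize}
The inverse sends $(\B,\M)$ to $\M$, endowed with the $n$-sequences whose totalization vanishes in $\D^b(\B)$. Moreover, $\D^b_{dg}(\M)\to\D^b_{dg}(\B)$ is a quasi-equivalence.
\end{theorem}

\begin{proof}
For $n=1$, this is contained in Corollary~\ref{connective}. Let $n\geq2$. If $\A$ is as in (1), then $\E_{dg}$ and the essential image of $\A$ form a pair as in (2), by Proposition~\ref{ambient} and Lemma~\ref{ct}. The stated recipe recovers the conflations of $\A$, by Proposition~\ref{ambient}~a) and Corollary~\ref{connective}.

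Now let $(\B,\M)$ be as in (2). The functor $R:\tr(\M)\to\K=\D^b(\B)$ is $n$-rigid, and we use the notations of Section~\ref{sec:lemmas} for it. By Lemma~\ref{ct}, we have $H^0(\B)\subseteq\U\cap\V$. By Proposition~\ref{local}~a) for $\B$, and since each object of $\B$ admits a deflation from $\M$, the following holds:
\begin{itemize}
\item[$(*)$] for $E,E'\in\B$ and $i\geq1$, each morphism $E\to\Sigma^iE'$ is annihilated by a deflation $B\to E$ of $\B$ with $B\in\M$.
\end{itemize}

We show that $R$ is closed. Let $\xi_0:E_0\to\Sigma^nA$ with $E_0,A\in\M$. Given $\xi_j:E_j\to\Sigma^{n-j}A$ with $j\leq n-2$, property $(*)$ provides a conflation $E_{j+1}\to B_j\to E_j$ with $B_j\in\M$ and a factorization of $\xi_j$ as
\[
E_j\to\Sigma E_{j+1}\xrightarrow{\Sigma\xi_{j+1}}\Sigma^{n-j}A .
\]
By \eqref{oct}, we have $\fib(\xi_j)\in B_j*\Sigma\fib(\xi_{j+1})$. The fibre of $\xi_{n-1}:E_{n-1}\to\Sigma A$ lies in $H^0(\B)\subseteq\V$. Using Lemma~\ref{sorting}~a), we obtain
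\[
\fib(\xi_0)\in\K^{[2-n,0]}*\Sigma^{n-1}\V=\K^{[2-n,0]}*\U\subseteq\U .
\]

Thus $\s_R$ is an $n$-exact structure on $\M$. A deflation of $\B$ between objects of $\M$ has its fibre in $\U$, so it is an $\s_R$-deflation. By $(*)$ and Lemma~\ref{comparison}, the functor $\D^b(\M)\to\D^b(\B)$ is fully faithful. It is dense because $H^0(\B)\subseteq\U$. Finally, Lemma~\ref{heart}, applied to the $1$-exact dg category $\B$, shows that $\U\cap\V\subseteq H^0(\B)$. Hence the quasi-equivalence $\D^b_{dg}(\M)\to\D^b_{dg}(\B)$ identifies the dg category $\E_{dg}$ of $\M$ with $\B$, compatibly with $\M$. On both sides, the conflations are the sequences whose totalization vanishes in the derived category.
\end{proof}

\begin{remark}\label{rk:special}
a) If $\A$ is concentrated in degree $0$, then $\Hom(\U,\Sigma^i\V)=0$ for $i<0$. So $\E_{dg}$ is quasi-equivalent to a Quillen exact category, and we recover the realization theorem of \cite{Kvamme}.

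b) If all the morphisms $0\to C$ are deflations and all the $C\to0$ are inflations, then $\U$ contains $\Sigma^{-1}\C$ and $\Sigma^n\C$ by Lemma~\ref{realization}. So $\U$ is a triangulated subcategory and $\E=\D^b(\A)$. We recover the correspondence of \cite{Tomonaga}, now under weak idempotent completeness.

c) The structure $\s_R$ on $\M$ is the one considered in \cite[Theorem B]{MN}: it consists of the $n$-exact sequences $X$ for which $i_X$ is an inflation and $p_X$ is a deflation of $\B$. Indeed, for $X\in\s_R$, the objects $\Cone(i_X)$ and $\fib(p_X)$ lie in $\U\cap\V=H^0(\B)$. Conversely, if $p_X$ is a deflation of $\B$, then $p_X=p_Y$ for some $Y\in\s_R$, and $N_X\cong N_Y$.
\end{remark}

\section{The greatest \texorpdfstring{$n$}{n}-exact structure}\label{sec:greatest}

\begin{theorem}\label{greatest}
Let $\A$ be an additive dg category. Suppose that $n\geq2$ or that $\A$ is weakly idempotent complete. Then the $n$-exact structures on $\A$ form a complete lattice under inclusion. In particular, there is a greatest one.
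\end{theorem}

\begin{proof}
The identity of $\T$ is $n$-rigid and closed. It defines an $n$-exact structure, which is the least one by Corollary~\ref{connective}. It remains to construct the supremum of a non-empty family $(\s_\lambda)$. Let $Q:\T\to\K$ be the quotient functor associated with the union of the $\s_\lambda$. It is $n$-rigid by Proposition~\ref{local}. It suffices to show that it is closed. Indeed, $\s_Q$ is then an $n$-exact structure containing the $\s_\lambda$, and by Corollary~\ref{connective} it is contained in any other such structure.

Let $\xi:C\to\Sigma^nA$ be a morphism of $\K$. By Proposition~\ref{local}~a), we have $\xi p_1\cdots p_r=0$, where each $p_i$ is a deflation of some $\s_\lambda$. We show by induction on $r$ that $\fib(\xi)\in\U$. If $r=0$, then $\fib(\xi)=C\oplus\Sigma^{n-1}A\in\U$.

Let $r\geq1$, and let $p=p_1:B\to C$ be an $\s_\lambda$-deflation. Write $\K_\lambda$ and $\U_\lambda$ for the categories associated with $\s_\lambda$. By Lemma~\ref{window}, the triangle functor $\K_\lambda\to\K$ restricts to an equivalence $\U_\lambda\iso\U$. Choose a triangle
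\[
K\xrightarrow{j}B\xrightarrow{p}C\to\Sigma K
\]
in $\K_\lambda$, so that $K\in\U_\lambda$. In $\K$, the triangle \eqref{oct} reads
\[
K\xrightarrow{u}K'\to\fib(\xi)\to\Sigma K,\qquad K'=\fib(\xi p),
\]
and $j=vu$ for some $v:K'\to B$. By induction, $K'\in\U$. So we may lift $K'$, $u$, $v$ and the equality $j=vu$ to $\U_\lambda$.

In $\K_\lambda$, the cone of $[u,j]^\intercal:K\to K'\oplus B$ lies in $K'*C$, hence in $\U_\lambda$. Since $j$ factors through $u$, this cone is isomorphic to $\Cone(u)\oplus B$. By Lemma~\ref{sorting}~b), we get $\Cone(u)\in\U_\lambda$. Its image in $\K$ is $\fib(\xi)$, which therefore lies in $\U$.
\end{proof}

For $n=1$, the cancellation of $B$ in the last step can fail, and so can the theorem.

\begin{example}\label{ex:rump}
Let $\Lambda$ be the path algebra of a linearly oriented quiver of type $A_3$ over a field $k$. For $1\leq a\leq b\leq3$, let $[a,b]$ be the indecomposable module with socle $S_a$ and top $S_b$. We have the almost split sequences
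\[
\alpha:\ [1,1]\to[1,2]\to[2,2],\qquad\beta:\ [1,2]\to[1,3]\oplus[2,2]\to[2,3].
\]
Let $\gamma$ be one of them, with last term $Z$. Let $\s_\gamma$ be the class of short exact sequences of finite-dimensional modules on which $\Hom(M,-)$ is exact for each indecomposable $M\not\cong Z$. It contains $\gamma$, and it is an exact structure on $\mathrm{mod}\,\Lambda$, as is the class of sequences on which any given family of representable functors is exact \cite[Proposition 1.7]{DRSS}.

The defect of a sequence in $\s_\gamma$ is supported at $Z$, and $\mathrm{End}(Z)=k$. So it is a sum of copies of the simple functor at $Z$, whose minimal projective resolution is given by $\gamma$. Hence each non-split sequence in $\s_\gamma$ has $\gamma$ as a direct summand.

Let $\A\subseteq\mathrm{mod}\,\Lambda$ be the full subcategory of the modules $M$ with the following property:
\begin{center}
if $[1,3]$ is a direct summand of $M$, then so is $[1,2]$ or $[2,2]$.
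\end{center}
It is additive, and it contains $\Lambda$ and the terms of $\alpha$ and $\beta$. The middle term of a non-split sequence in $\s_\alpha$ or $\s_\beta$ has $[1,2]$ or $[2,2]$ as a direct summand. So $\A$ is extension-closed for both structures. It thus inherits an exact structure containing $\alpha$ and another one containing $\beta$.

Suppose that some exact structure on $\A$ contains both $\alpha$ and $\beta$. Then the composition $[1,1]\to[1,2]\to[1,3]\oplus[2,2]$ is an inflation. Its first component is injective and its second one vanishes. So its cokernel
\[
\pi\oplus\Id:[1,3]\oplus[2,2]\to[2,3]\oplus[2,2]
\]
is a deflation. The pullback of this deflation along the inclusion of $[2,3]$ must exist in $\A$. It represents the restriction of $\Hom(-,[1,3])$ to $\A$. Since $\Lambda\in\A$, it is isomorphic to $[1,3]$. But $[1,3]\notin\A$, a contradiction.
\end{example}

\begin{remark}
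Example~\ref{ex:rump} contradicts \cite[Corollary 2]{Rump} and its dg version in \cite[Section 7]{Chen23}. In the latter, a left exact structure is obtained by applying two operations, called $P$ and $Q$ there, to a class of morphisms, and it is asserted to contain all the others. This would follow if the operation $Q$ preserved inclusions, which is not proved there. The results for weakly idempotent complete categories in \cite{Chen23,Crivei,Klapproth,Ogawa} are not affected.
\end{remark}

\end{document}
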